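# A short proof of non-radial implosion for the compressible Navier–Stokes and Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao-Labora, Gómez-Serrano, Shi and Staffilani proved that smooth self-similar Euler implosions have finite-codimension stability for the compressible Navier–Stokes flow on $\mathbb T^3$ and $\mathbb R^3$, without symmetry. We give a short proof of their theorem. It uses one weighted energy inequality in physical variables and the linearized flow on one ball. The same energy controls the far field, the viscosity and the lower bound on the density. We also show that their angular repulsivity hypothesis can be omitted.

## 1. Introduction

### 1.1 Setting

Let $\Omega=\mathbb R^3$ or $\Omega=\mathbb T^3_L=\mathbb R^3/(2L\mathbb Z)^3$. For $\gamma>1$ and $\nu\in\{0,1\}$ consider
$$\rho(\partial_tu+u\cdot\nabla u)=-\tfrac1\gamma\nabla\rho^\gamma+\nu\Delta u,\qquad \partial_t\rho+\operatorname{div}(\rho u)=0.$$
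Put $\alpha=(\gamma-1)/2$, $\sigma=\rho^\alpha/\alpha$ and $q=(u,\sigma)$. For fields $p=(p_u,p_\sigma)$ and $w=(w_u,w_\sigma)$ with values in $\mathbb R^3\times\mathbb R$, let
$$B(p,w)=\big(p_u\cdot\nabla w_u+\alpha p_\sigma\nabla w_\sigma,\ \ p_u\cdot\nabla w_\sigma+\alpha p_\sigma\operatorname{div}w_u\big)=\sum_jA_j(p)\partial_jw .$$
The matrices $A_j(p)$ are symmetric and linear in $p$. For $\rho>0$ the system becomes
$$\partial_tq+B(q,q)=(b\Delta u,0),\qquad b=\nu(\alpha\sigma)^{-1/\alpha}.\tag{1}$$

Let $1<r<2$. A *profile* is a smooth radial field $Q=(U,S)$ on $\mathbb R^3$, with $U=U_R(R)\,y/R$ and $R=|y|$, such that for some $\eta\in(0,1)$:

- **(P1)** $(r-1)Q+y\cdot\nabla Q+B(Q,Q)=0$;
- **(P2)** $S\gtrsim\langle y\rangle^{1-r}$, and $|\nabla^kQ|\lesssim_k\langle y\rangle^{1-r-k}$ for all $k\ge0$;
- **(P3)** $1+U_R'-\alpha|S'|\ge\eta$ (radial repulsivity).

The *angular repulsivity* condition is

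- **(P4)** $1+U_R/R-\alpha|S'|\ge\eta$.

When $\nu=1$ we always assume
$$\delta:=\frac{r-1}{\alpha}+r-2>0.$$

For $0\le t<T\le1$ set
$$\lambda=(T-t)^{1/r},\qquad v=-\lambda'=\lambda^{1-r}/r,\qquad y=x/\lambda,\qquad s=-\log\lambda .$$
Thus $ds/dt=v/\lambda$. We write $\lambda_0,v_0,s_0$ for the values at $t=0$. By (P1), $vQ(x/\lambda)$ solves the Euler equations.

### 1.2 Previous results

Merle, Raphaël, Rodnianski and Szeftel [MRRS] constructed the first smooth profiles and proved radial implosion for Euler and Navier–Stokes. Buckmaster, Cao-Labora and Gómez-Serrano [BCG] constructed profiles for all $\gamma>1$. For $\gamma=7/5$ they proved radial viscous implosion with constant density at infinity.

Cao-Labora, Gómez-Serrano, Shi and Staffilani removed the symmetry assumption [CGSS, Theorems 1.2 and 1.3]. They assume (P1)–(P4), with $r$ in a subinterval of $(1,2)$. For small $T$ they obtain smooth data whose solutions satisfy
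$$\lim_{t\uparrow T}\frac{u(\lambda y,t)}{v}=U(y),\qquad \lim_{t\uparrow T}\frac{\rho(\lambda y,t)}{(\alpha v)^{1/\alpha}}=S(y)^{1/\alpha}\qquad(y\in\mathbb R^3).\tag{2}$$
This holds on $\mathbb T^3_L$ for large $L$, with $\rho_0>0$. It also holds on $\mathbb R^3$, with non-radial data and $\rho_0>c$ for small $c>0$. Moreover, the set of such data has finite codimension. As defined at the end of [CGSS, §3], this means that it covers an open set in the quotient of a Banach space of data by a finite-dimensional subspace.

For Euler, a simpler stability method was developed by Chen, Cialdea, Shkoller and Vicol [CCSV] and extended to non-radial perturbations by Chen [C]. It uses global weighted spaces and a constructed compact perturbation of the generator. Those two papers do not treat viscosity.

For the non-radial viscous theorem I know of no proof other than [CGSS]. Shao, Wang, Wei and Zhang [SWWZ] apply that theorem to their profiles for $\gamma=5/3$. The recent radial, heat-conducting construction of Gu and Huang [GH] still uses a truncated operator and separate pointwise estimates.

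### 1.3 Results

Fix a constant state $q_*=(0,\sigma_*)$ with $\sigma_*>0$. Fix a radial $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le\frac12$. On the torus we take $L\ge1$, and $|x|$ is the distance to $0$. Define
$$\bar q=(\bar u,\bar\sigma)=\chi\,vQ(x/\lambda)+(1-\chi)q_*,\qquad \ell=\big(\lambda^2+\min(|x|,1)^2\big)^{1/2}.$$
Let $2\kappa=\min(r-1,\delta)$ if $\nu=1$, and $2\kappa=r-1$ if $\nu=0$.

**Theorem 1.** *Assume (P1)–(P4). For every sufficiently large integer $K$ there are $\varepsilon,T_0,C>0$ with the following property. Let $\Omega=\mathbb R^3$ or $\mathbb T^3_L$ with $L\ge1$, and let $0<T\le T_0$. There is a finite-dimensional space $V\subset C_c^\infty(\{|x|<\frac12\};\mathbb R^4)$ such that, for every $h$ with $\|h\|_{H^K(\Omega)}<\varepsilon$, there is $\psi\in V$ for which (1) has a classical solution on $[0,T)$ with*
$$q(0)=\bar q(0)+h+\psi,$$
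$$\sigma\ge C^{-1}\ell^{1-r},\qquad |\nabla^j(q-\bar q)|\le C\ell^{1-r-j+\kappa}\quad(0\le j\le K-2).\tag{3}$$
*If $h\in H^\infty$, the data and the solution are smooth.*

**Theorem 2.** *Theorem 1 holds without (P4).*

Theorem 1 contains both theorems of [CGSS] and their Euler versions:

- **Blow-up.** By (3), $|v^{-1}q(\lambda y,t)-Q(y)|\lesssim\lambda^\kappa$ for $|y|\le1/(2\lambda)$. This gives (2), and in particular blow-up at time $T$.
- **Density.** Since $\ell\le\sqrt2$, the density has a positive lower bound independent of $T$.
- **Finite codimension.** The admissible perturbations $h+\psi$ cover an open ball in $H^K(\Omega)/V$.
- **Non-radial data.** Since $\dim V<\infty$, there is a small $h\in C_c^\infty$ with $\operatorname{curl}h_u\notin\{\operatorname{curl}\psi_u:\psi\in V\}$. Radial fields, including $\bar u$, are curl-free. Hence $u(0)$ is not radial about any point.

As in [CGSS], the profile is a hypothesis. The new contributions are the proof of Theorem 1, and Theorem 2.

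### 1.4 The simplification

We propagate the bound $|q-\bar q|\lesssim\ell^\kappa\bar\sigma$, in an $L^2$ form with $K$ derivatives. This one bound gives convergence in the core, excludes vacuum everywhere, and controls the coefficient $b$.

The energy carries a bounded factor $(1+A\lambda/\ell)^{2K}$. Far from the core, this factor produces damping at rate $v/\ell$. The fluid terms there act at rate $\ell^{-r}$, which is smaller because $r>1$. Inside the core, repulsivity controls the top derivatives. What remains is an $L^2$ norm on a fixed ball in $y$, where a linear argument suffices.

| Step in [CGSS] | Replacement here |
|---|---|
| Truncated damped generator, Galerkin proof of maximality, auxiliary truncated evolution | The unmodified linear flow on an outflow ball (§3) |
| Smoothness of unstable modes via vector spherical harmonics | Density of smooth functions (§5) |
| Coupled $L^\infty$, $\dot H^4$ and weighted $\dot H^K$ bootstraps, trajectory estimates, weighted Gagliardo–Nirenberg inequalities | One energy inequality (§4) |
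| Phase-portrait verification of (P4) | Not needed (§6) |

Several ingredients are borrowed. High-order damping from repulsivity, followed by a finite-dimensional selection, is the strategy of [MRRS]. Profile-adapted weights appear in [CCSV, C]. The bounded factor is a ghost weight in the spirit of Alinhac [A]. Linear flows on backward cones are standard for wave equations [D], and the two-norm argument for quasi-compactness is classical [H]. The shooting argument is Ważewski's, as used in [CMM]. Compactly supported correction directions are also used by Huang and Li [HL] for one-dimensional models.

### 1.5 Standard tools

We use the theorems of Sobolev, Rellich and Brouwer, and the following facts.

**(T1) Local theory** [K1, M, VH]. Let $q(0)\in q_*+H^\infty(\Omega)$ with $\inf\sigma(0)>0$. Then (1) has a unique maximal smooth solution in $q_*+C([0,T^*);H^\infty)$ with $\sigma>0$. If $T^*<\infty$, then $\|q-q_*\|_{H^4}+\|1/\sigma\|_{L^\infty}$ is unbounded. The lifespan is lower semicontinuous in the data, and the solution depends continuously on the data.

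**(T2) Linear theory** [K1, M]. A linear symmetric hyperbolic system on $\mathbb R^3$, with coefficients bounded together with all their derivatives, is well posed in every $H^m$. Duhamel's formula holds for it.

**(T3) Riesz theory** [K2]. Suppose a bounded operator is the sum of a finite-rank operator and an operator of norm less than $\varrho$. Then its spectral points of modulus at least $\varrho$ are finitely many isolated eigenvalues of finite algebraic multiplicity.

**(T4) Interpolation.** On a ball, $\|W\|_{H^{k-1}}\le\epsilon\|\nabla^kW\|_{L^2}+C_\epsilon\|W\|_{L^2}$ for every $\epsilon>0$.

We write $|\nabla^kw|^2=\sum_{I\in\{1,2,3\}^k}|\partial_Iw|^2$. Constants never depend on $\Omega$, $T$, $t$, $\varepsilon$ or the solution. The constants $C_0,C_1,C_2$ are also independent of the number of derivatives.

## 2. A pointwise inequality

Let $L_pw=B(p,w)+B(w,p)$ and
$$\Gamma[p]=\min_{|e|=1}e\cdot(e\cdot\nabla)p_u-\alpha|\nabla p_\sigma| .$$
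The symmetric matrix $\nabla U$ has eigenvalues $U_R'$, $U_R/R$, $U_R/R$. So (P3) and (P4) together say
$$1+\Gamma[Q]\ge\eta.\tag{4}$$

**Lemma 3.** *For smooth $p,w$ and $k\ge0$,*
$$-2\nabla^kw\cdot\nabla^kL_pw\le-\operatorname{div}\Phi+\big(C_0|\nabla p|-2k\Gamma[p]\big)|\nabla^kw|^2+C(k)|\nabla^kw|\sum_{j<k}|\nabla^{k+1-j}p|\,|\nabla^jw| .$$
*Here $C_0$ depends only on $\alpha$, and $\big|\Phi-p_u|\nabla^kw|^2\big|\le\alpha|p_\sigma|\,|\nabla^kw|^2$.*

*Proof.* We first show that every vector field $u$ satisfies
$$|\nabla^{k-1}\operatorname{div}u|\le(1+1/k)\,|\nabla^ku|\qquad(k\ge1).\tag{5}$$
A multi-index $\beta\in\mathbb N^3$ of length $k-1$ has $\sum_j(\beta_j+1)=k+2$. By Cauchy–Schwarz,
$$\frac{(k-1)!}{\beta!}\Big(\sum_j\partial^{\beta+e_j}u_j\Big)^2\le\frac{k+2}{k}\sum_j\frac{k!}{(\beta+e_j)!}\,|\partial^{\beta+e_j}u_j|^2 .$$
Summing over $\beta$ gives (5).

Now expand $\partial_IL_pw$ by the Leibniz rule. Terms with fewer than $k$ derivatives on $w$ give the last term of the lemma.

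Put $\Phi_j=\sum_I\partial_Iw\cdot A_j(p)\partial_Iw$, which satisfies the stated bound. By symmetry of $A_j$, the terms $B(p,\partial_Iw)+B(\partial_Iw,p)$ contribute $-\operatorname{div}\Phi+O(|\nabla p||\nabla^kw|^2)$, uniformly in $k$.

In the remaining terms exactly one derivative falls on $p$ in $B(p,w)$. They contribute
$$-2k\sum_{I\in\{1,2,3\}^{k-1}}\ \sum_i\partial_i\partial_Iw\cdot B(\partial_ip,\partial_Iw).$$
The part of this double sum containing $p_u$ is
$$\sum_{I,i,j}\partial_ip_{u,j}\ \partial_i\partial_Iw\cdot\partial_j\partial_Iw\ \ge\ \Big(\min_{|e|=1}e\cdot(e\cdot\nabla)p_u\Big)|\nabla^kw|^2 .$$
By (5), the part containing $p_\sigma$ has absolute value at most
$$\alpha|\nabla p_\sigma|\,|\nabla^kw_\sigma|\big(|\nabla^kw_u|+|\nabla^{k-1}\operatorname{div}w_u|\big)\le\Big(1+\frac1{2k}\Big)\alpha|\nabla p_\sigma|\,|\nabla^kw|^2 .$$
After multiplication by $2k$, the excess $1/(2k)$ is absorbed in $C_0$. ∎

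## 3. The linearized flow on a ball

The linearized Euler operator in the variables $(y,s)$ is
$$\mathcal L=-(r-1)-y\cdot\nabla-L_Q .$$
Let $\mathcal O=\{|y|<R_0\}$ and $X=H^m(\mathcal O;\mathbb R^4)$, where
$$R_0\ge\sup(|U|+\alpha S),\qquad 2m\eta\ge8+C_0\sup|\nabla Q| .\tag{6}$$
The condition on $m$ does not involve $R_0$.

**Lemma 4.** *The equation $\partial_sW=\mathcal LW$ on $\mathcal O$, with no boundary condition, defines a strongly continuous semigroup $e^{s\mathcal L}$ on $X$. Duhamel's formula holds for smooth solutions of the forced equation.*

*There are $\theta\in(\kappa,2\kappa)$ and a bounded finite-rank projection $P$, commuting with the semigroup, such that*
$$\|e^{s\mathcal L}(1-P)\|_{X\to X}\lesssim e^{-\theta s}.\tag{7}$$
*On $Y=PX$ the semigroup equals $e^{s\Lambda}$ for a linear map $\Lambda$. For some inner product on $Y$ and some $c_0>0$,*
$$\langle(\Lambda+\theta)a,a\rangle\ge c_0|a|^2\qquad(a\in Y).\tag{8}$$

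*Proof.* Use the norm $\|W\|_X^2=\|\nabla^mW\|_{L^2}^2+\|W\|_{L^2}^2$. For a smooth solution, apply Lemma 3 with $p=Q$, together with the identity
$$-2\nabla^kW\cdot\nabla^k(y\cdot\nabla W)=-\operatorname{div}\big(y|\nabla^kW|^2\big)+(3-2k)|\nabla^kW|^2 .$$
By (6), the flux $y|\nabla^kW|^2+\Phi$ has nonnegative outward component on $\partial\mathcal O$. Taking $k=0$ and $k=m$, and using (4) and (6), we get
$$\frac d{ds}\|W\|_{L^2}^2\le C\|W\|_{L^2}^2,\qquad \frac d{ds}\|\nabla^mW\|_{L^2}^2\le-5\|\nabla^mW\|_{L^2}^2+C\|\nabla^mW\|_{L^2}\|W\|_{H^{m-1}} .$$
By (T4), $\frac d{ds}\|W\|_X^2\le-4\|W\|_X^2+C\|W\|_{L^2}^2$. Hence
$$\|W(1)\|_X\le e^{-2}\|W(0)\|_X+C'\|W(0)\|_{L^2}.\tag{9}$$

To construct solutions, cut off the coefficient $y$ outside a neighbourhood of $\overline{\mathcal O}$, extend the data and forcing to $\mathbb R^3$, apply (T2), and restrict to $\mathcal O$. The $L^2$ estimate gives uniqueness in $C^0H^1(\mathcal O)\cap C^1L^2(\mathcal O)$, so the result does not depend on the extensions. This yields the semigroup and Duhamel's formula. By density, (9) holds on all of $X$.

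The embedding $X\subset L^2$ is compact. So there is a finite-rank orthogonal projection $\Pi$ on $X$ with $C'\|(1-\Pi)W\|_{L^2}\le e^{-2}\|W\|_X$. By (9),
$$\|e^{\mathcal L}(1-\Pi)\|\le2e^{-2}<e^{-1}.$$
Thus (T3) applies to $e^{\mathcal L}$ with $\varrho=e^{-1}$.

Since $2\kappa<1$, we can choose $\theta\in(\kappa,2\kappa)$ so that $e^{\mathcal L}$ has no spectrum of modulus $e^{-\theta}$. Let $P$ be the Riesz projection for the spectrum outside that circle. It is real, has finite rank, and commutes with the semigroup. The spectral radius formula gives (7).

The eigenvalues of $\Lambda+\theta$ have positive real part. So (8) holds for the norm $|a|^2=\int_0^\infty\|e^{-s(\Lambda+\theta)}a\|_X^2\,ds$. ∎

## 4. The energy inequality

Put $z=\ell/\lambda\ge1$. The function $\ell$ is Lipschitz, and
$$|\nabla\ell|\le1,\qquad \partial_t\ell=-v/z,\qquad \ell^{1-r}=rvz^{1-r}.$$
For $|x|\le1$ we have $z=\langle y\rangle$. Hence (P2) gives
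$$\bar\sigma\approx\ell^{1-r},\qquad|\nabla^k\bar q|\lesssim_k\ell^{1-r-k}\quad\text{on }\Omega.\tag{10}$$
In particular, there is $C_1$ with
$$\frac{|\bar u|+\alpha\bar\sigma}{v}+\frac\ell v\Big(C_0|\nabla\bar q|+|\Gamma[\bar q]|\Big)\le C_1z^{1-r}.\tag{11}$$
Fix $z_0\ge1$, and then $A>C_1$, so that
$$C_1z_0^{1-r}\le1-\eta,\qquad\frac{A-C_1}{A+z_0}\ge1-\frac\eta2.\tag{12}$$

Let $q$ be a solution as in (T1). Then $w=q-\bar q$ satisfies
$$\partial_tw=-L_{\bar q}w+F,\qquad F=-B(w,w)+(b\Delta u,0)+f,$$
where $f=-\partial_t\bar q-B(\bar q,\bar q)$. By (P1) and (P2), $f$ is supported in $\frac12\le|x|\le1$, and each of its spatial derivatives is uniformly bounded.

Define the relative sizes of $w$, a measure, and the energy by
$$n_k=\ell^{k+r-1}|\nabla^kw|,\qquad N_k^2=\sum_{j\le k}n_j^2,\qquad d\mu=\ell^{-3-2\kappa}dx,$$
$$E=\int_\Omega g^{2K}N_K^2\,d\mu,\qquad g=1+\frac{A\lambda}{\ell}\in[1,1+A].$$
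Let $W(y,s)=w(\lambda y,t)/v$. For fixed $R$ with $\lambda R\le1$, a change of variables gives
$$\int_{|x|<\lambda R}N_k^2\,d\mu\ \approx_{k,R}\ \lambda^{-2\kappa}\|W\|_{H^k(|y|<R)}^2.\tag{13}$$

**Proposition 5.** *For every sufficiently large $K$ there are $R_0\ge\sup(|U|+\alpha S)$ and $\varepsilon_1>0$ with the following property. If $T$ is small, then at any time $t<T$ at which $E\le\varepsilon_1^2$, the bounds (3) hold, and*
$$\|\partial_sW-\mathcal LW\|_{H^{K-2}(\mathcal O)}\lesssim\lambda^{2\kappa},\tag{14}$$
$$\frac{dE}{ds}\le C\lambda^{-2\kappa}\|W\|_{L^2(\mathcal O)}^2+C\lambda^\kappa.\tag{15}$$

*Proof.* Take $K\ge5$. The radius $R_0$ is chosen in Step 2. We take $T$ so small that $\lambda_0\max(z_0,R_0)\le\frac14$.

**Step 1: pointwise bounds.** On the ball with centre $x$ and radius $\ell(x)/2$, the function $\ell$ is comparable to $\ell(x)$. The rescaled embedding $H^2\subset L^\infty$ on this ball gives
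$$N_{K-2}\lesssim\ell^\kappa E^{1/2}.\tag{16}$$
By (10) we can fix $\varepsilon_1\le1$ so that $E\le\varepsilon_1^2$ implies $|w_\sigma|\le\bar\sigma/2$. This proves (3).

On $\mathcal O$, equation (1) reads
$$\partial_sW-\mathcal LW=-B(W,W)+\Big(\nu r^{1+1/\alpha}\lambda^\delta\,\frac{\Delta(U+W_u)}{(\alpha(S+W_\sigma))^{1/\alpha}},\,0\Big).$$
Here $S+W_\sigma\ge S/2$, and $\|W\|_{H^K(\mathcal O)}\lesssim\lambda^\kappa$ by (13). Since $H^{K-2}(\mathcal O)$ is an algebra and $\nu\lambda^\delta\le\lambda^{2\kappa}$, we obtain (14).

**Step 2: linear terms.** Write $E=\sum_{k\le K}\int\omega_k|\nabla^kw|^2dx$, where
$$\omega_k=(\ell+A\lambda)^{2K}\,\ell^{\,2r-5-2\kappa-2(K-k)}.$$
Split $dE/ds=\mathcal I_1+\mathcal I_2$, where $\mathcal I_2$ is the contribution of $F$. Lemma 3, (10) and an integration by parts give
$$\mathcal I_1\le\int\Big[\sum_{k\le K}M_kn_k^2+Cz^{1-r}N_KN_{K-1}\Big]\frac{g^{2K}}{z}\,d\mu,$$
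where
$$M_k=\frac\ell v\Big[(\partial_t+\bar u\cdot\nabla)\log\omega_k+\alpha\bar\sigma|\nabla\log\omega_k|+C_0|\nabla\bar q|-2k\Gamma[\bar q]\Big].$$
Let $z_*=\min(z,z_0)\ge1$. We bound three contributions to $M_k$.

(a) Since $\partial_t(\ell+A\lambda)\le-Av$, (11) and (12) show that the factor $(\ell+A\lambda)^{2K}$ contributes at most
$$-2K(A-C_1)\frac z{z+A}\le-2K\Big(1-\frac\eta2\Big)z_* .$$

(b) For $z\le z_0$ we have $\bar q=vQ(x/\lambda)$, so (4) gives $-\frac\ell v\Gamma[\bar q]=-z\Gamma[Q]\le(1-\eta)z$. For $z\ge z_0$, (11) and (12) give $-\frac\ell v\Gamma[\bar q]\le1-\eta$. So the $\Gamma$ term contributes at most $2K(1-\eta)z_*$.

(c) By (11) and $z^{-1}\le z^{1-r}$, the power of $\ell$ and the $C_0$ term contribute at most $C_2(K-k+1)z^{1-r}$, with $C_2$ independent of $K$.

Take $K$ so large that $K\eta\ge C_2+2$. Adding (a)–(c) gives
$$M_k\le-2+C_2(K-k)z^{1-r}.$$
The last term vanishes for $k=K$. The bracket in the bound for $\mathcal I_1$ is therefore at most
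$$-2N_K^2+C_3z^{1-r}N_KN_{K-1},\qquad C_3=C_3(K).$$

Choose $R_0\ge\sup(|U|+\alpha S)$ with $C_3R_0^{1-r}\le1$. For $|x|\ge\lambda R_0$ we have $z\ge R_0$, so the bracket is at most $-N_K^2$. For $|x|<\lambda R_0$ it is at most $-N_K^2+CN_{K-1}^2$.

Set $D=\int z^{-1}N_K^2\,d\mu$. By (13), $D\gtrsim\lambda^{-2\kappa}\|W\|^2_{H^K(\mathcal O)}$. Using (13) again and (T4),
$$\mathcal I_1\le-D+C\lambda^{-2\kappa}\|W\|_{H^{K-1}(\mathcal O)}^2\le-\tfrac12D+C\lambda^{-2\kappa}\|W\|_{L^2(\mathcal O)}^2.\tag{17}$$

**Step 3: nonlinear and viscous terms.** Since $\sigma\approx\ell^{1-r}$ and $(r-1)/\alpha=2-r+\delta$, the chain rule gives
$$b\lesssim\ell^{2-r+2\kappa},\qquad|\nabla^jb|\lesssim b\,\ell^{-j}(1+N_j)\quad(j\le K).$$
Indeed, each product in the chain rule has at most one factor of order above $K-2$, and (10) and (16) bound the others.

In the same way, if two factors share at most $K+2$ derivatives, one of them has at most $K-2$, because $K\ge5$. So for $I$ of length $k\le K$, the Leibniz rule and (16) give
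$$\begin{aligned}\partial_IF={}&-B(w,\partial_Iw)+(b\Delta\partial_Iw_u,0)+O\big(b\ell^{-1}|\nabla^{k+1}w_u|\big)\\&+O\Big(\ell^{1-2r-k}\big(\ell^\kappa N_K+\ell^{2\kappa}\mathbf 1_{|x|\le1}\big)\Big).\end{aligned}$$
The indicator term comes from $b\Delta\bar u$ and $f$.

Multiply by $2\omega_k\partial_Iw$, sum over $I$ and integrate. Note that $|\nabla\omega_k|\lesssim\omega_k/\ell$ and $|\nabla b|\lesssim b/\ell$. After integration by parts, the first term gives at most
$$C\int\omega_k\big(|\nabla w|+\ell^{-1}|w|\big)|\nabla^kw|^2dx\lesssim\int\ell^{\kappa-r}n_k^2\,d\mu .$$
The second and third terms together give at most
$$\int\omega_kb\Big(-2|\nabla^{k+1}w_u|^2+\frac C\ell|\nabla^{k+1}w_u||\nabla^kw|\Big)dx\le C\int\frac{\omega_kb}{\ell^2}|\nabla^kw|^2dx\lesssim\int\ell^{\kappa-r}n_k^2\,d\mu .$$
For the last term use $\ell^{2\kappa}N_K\le\ell^\kappa N_K^2+\ell^{3\kappa}$. Since $dt/ds=r\lambda^r$, we find
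$$\mathcal I_2\le C\lambda^r\int\ell^{\kappa-r}N_K^2\,d\mu+C\lambda^r\int_{|x|\le1}\ell^{\kappa-r-3}dx\le C\lambda^\kappa(D+1).$$
Here we used $\lambda^r\ell^{\kappa-r}=\lambda^\kappa z^{\kappa-r}\le\lambda^\kappa z^{-1}$.

For small $T$, the term $C\lambda^\kappa D$ is absorbed by (17). This proves (15). ∎

## 5. Proof of Theorem 1

Fix $K$ so large that Proposition 5 holds and $m=K-2$ satisfies (6). Take $R_0,\varepsilon_1$ from Proposition 5, and then $\theta,P,Y$ from Lemma 4. The constants $\varepsilon$ and $T_0$ are chosen last.

**The correction space.** Restrictions of functions in $C_c^\infty(\{|y|<2R_0\})$ are dense in $X$. Their images under $P$ form a dense subspace of the finite-dimensional space $Y$, hence all of $Y$. So there is a linear map
$$J:Y\to C_c^\infty(\{|y|<2R_0\};\mathbb R^4),\qquad P\big((Ja)|_{\mathcal O}\big)=a .$$
Let $V=\{(Ja)(\cdot/\lambda_0):a\in Y\}$.

**The data.** First let $h\in H^\infty$ with $\|h\|_{H^K}<\varepsilon$. The energy of $h$ at $t=0$ is $O(\varepsilon^2)$, uniformly in $T$. Indeed, $\omega_k\approx\ell^{2k+2(r-1-\kappa)-3}$ is bounded for $k\ge2$. For $k=0,1$ it is bounded outside the unit ball and has uniformly bounded integral over that ball, where $|h|+|\nabla h|\lesssim\varepsilon$.

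By (13), the function $H(y)=h(\lambda_0y)/v_0$ therefore satisfies $\|H\|_X\lesssim\lambda_0^\kappa\varepsilon$. For $a\in Y$ with $|a|\le1$, take
$$w(0)=h+\psi_a,\qquad\psi_a(x)=v_0\,\big[J(\lambda_0^\theta a-PH)\big](x/\lambda_0).$$
Put $\varepsilon_2=\varepsilon+\lambda_0^{\theta-\kappa}$. By (13),
$$E|_{t=0}\lesssim\varepsilon_2^2,\qquad\|W(s_0)\|_X\lesssim\lambda_0^\kappa\varepsilon_2 .$$
For small $\varepsilon_2$, (16) gives $\sigma(0)\ge\bar\sigma(0)/2$, so (T1) applies. For $t<\min(T,T^*)$ define
$$Z=e^{\theta s}PW,\qquad G=\partial_sW-\mathcal LW .$$
Then $Z(s_0)=a$.

**As long as $|Z|\le1$, we have $E<\varepsilon_1^2$.** Consider an initial time interval on which $|Z|\le1$ and $E\le\varepsilon_1^2$. Duhamel's formula, (7) and (14) give
$$\|W(s)\|_X\lesssim e^{-\theta s}+e^{-\theta(s-s_0)}\lambda_0^\kappa\varepsilon_2+\int_{s_0}^se^{-\theta(s-s')}e^{-2\kappa s'}ds'\lesssim\lambda_0^\kappa\varepsilon_2\,e^{-\theta(s-s_0)},$$
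because $\theta<2\kappa$. Thus
$$\lambda^{-\kappa}\|W\|_X\lesssim\varepsilon_2e^{-(\theta-\kappa)(s-s_0)}.$$
Since $\theta>\kappa$, integrating (15) yields $E\le C(\varepsilon_2^2+\lambda_0^\kappa)$. This is at most $\varepsilon_1^2/2$ when $\varepsilon$ and $T_0$ are small. The claim follows by continuity.

**For some $a$, $|Z|$ never reaches $1$.** If $Y=\{0\}$ there is nothing to prove. Otherwise, applying $P$ to Duhamel's formula gives
$$Z'=(\Lambda+\theta)Z+e^{\theta s}PG .$$
At the first time when $|Z|=1$, (8) and (14) give
$$\frac12\frac d{ds}|Z|^2\ge c_0-C\lambda_0^{2\kappa-\theta}>0,$$
provided $T_0$ is small.

Suppose that such a first time exists for every $a$ in the closed unit ball of $Y$. By this transversality and (T1), it depends continuously on $a$. It is the initial time when $|a|=1$. The value of $Z$ at that time then defines a retraction of the ball onto its boundary, contradicting Brouwer's theorem.

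So for some $a$ we have $|Z|<1$, and hence $E<\varepsilon_1^2$, on $[0,\min(T,T^*))$. Proposition 5 gives (3) there. The bound on $E$ controls $\|q-q_*\|_{H^K}$ for $t$ bounded away from $T$, and $\sigma$ is bounded below. By (T1), $T^*\ge T$. This proves the theorem for $h\in H^\infty$.

**General $h$.** Approximate $h$ in $H^K$ by $h_n\in H^\infty$ with $\|h_n\|_{H^K}<\varepsilon$. The corrections $\psi_n$ are bounded in $V$. On compact subintervals of $[0,T)$, $w_n$ is bounded in $H^K$ and $\partial_tw_n$ is bounded in $H^{K-2}$. By Arzelà–Ascoli, along a subsequence $\psi_n$ converges and $w_n$ converges locally uniformly with two spatial derivatives. The limit is a classical solution with $E\le\varepsilon_1^2$, so it satisfies (3). ∎

## 6. Proof of Theorem 2

Inside the sonic sphere we deduce (P4) from (P3). Outside it, a decreasing weight replaces repulsivity. The use of a weight to avoid exterior repulsivity is due to [CCSV, C].

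Put $\xi=1+U_R/R$ and $c=\alpha S$. Both are smooth even functions of $R$. Condition (P3) reads
$$(R\xi)'\ge|c'|+\eta .$$
Hence $\xi>0$, and $R\xi-c$ is strictly increasing with a unique zero $R_s>0$.

**Lemma 6.** *Under (P1)–(P3), $\xi'\le0$ on $[0,R_s]$.*

*Proof.* Let $\xi_0=1-\frac{r-1}{3\alpha}<1$. The two equations in (P1) are
$$R\xi\xi'+\frac{cc'}{\alpha R}=(1-\xi)(\xi+r-1),\qquad R\xi'+\frac{R\xi c'}{\alpha c}=3(\xi_0-\xi).$$
In particular $\xi(0)=\xi_0$. With $\zeta=R/c$, eliminating $c'$ gives
$$(1-\zeta^2\xi^2)R\xi'=\mathcal F:=3(\xi_0-\xi)-\zeta^2\xi(1-\xi)(\xi+r-1).$$
On $[0,R_s)$ we have $\zeta\xi<1$.

Suppose $\xi'(R_2)>0$ for some $R_2<R_s$. Let $R_1\ge0$ be the last zero of $\xi'$ before $R_2$. Then $\xi'>0$ and $\mathcal F>0$ on $(R_1,R_2]$.

If $R_1=0$, then $\xi_0<\xi<1$ just to the right of $0$. There $\mathcal F<0$, a contradiction.

If $R_1>0$, then $\mathcal F(R_1)=0$. This forces $\xi(R_1)<1$. Indeed, where $\xi\ge1$ we have $\zeta^2\xi(\xi+r-1)\le r<3$, and so $\mathcal F\le3(\xi_0-1)<0$. Also, at $R_1$,
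$$Rc'<R(R\xi)'=R\xi<c,$$
so $\zeta'(R_1)>0$. Therefore
$$\mathcal F'(R_1)=-2\zeta\zeta'\xi(1-\xi)(\xi+r-1)<0,$$
again a contradiction. ∎

By Lemma 6, $\xi\ge(R\xi)'$ on $[0,R_s]$, so (4) holds there. Since $\Gamma[Q]\to0$ at infinity, the set $\{1+\Gamma[Q]\le\eta/2\}$ is a compact subset of $\{R>R_s\}$.

Choose a radial nonincreasing $\varphi\in C_c^\infty(\mathbb R^3)$, constant for $R\le R_s$, with $-\varphi'$ sufficiently large on that compact set. Then
$$\Psi:=(y+U)\cdot\nabla\varphi+\alpha S|\nabla\varphi|=(R\xi-c)\varphi'\le0,\qquad1+\Gamma[Q]-\Psi\ge\eta/2.\tag{18}$$

The proof of Theorem 1 used (4) in exactly two places. Replace $\eta$ by $\eta/2$ throughout, and make the following changes.

1. In Lemma 4, replace $\|\nabla^mW\|_{L^2}^2$ by the equivalent quantity $\int_{\mathcal O}e^{2m\varphi}|\nabla^mW|^2$. The boundary term keeps its sign. Integration by parts adds at most $2m\Psi$ to the coefficient $-2m(1+\Gamma[Q])$, so (18) replaces (4).

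2. In Proposition 5, multiply $g$ by $e^{\varphi(x/\lambda)}$, and take $T$ so small that $\varphi(x/\lambda)$ is supported in $|x|<\frac12$. We still have $1\le g\lesssim1$ and $|\nabla\omega_k|\lesssim\omega_k/\ell$. The new factor adds at most $2Kz\Psi\le2kz\Psi$ to $M_k$. In Step 2(b), combine this with $-2kz\Gamma[Q]$ and use (18) when $z\le z_0$. When $z\ge z_0$, discard it, since it is nonpositive.

All other steps are unchanged. This proves Theorem 2. ∎
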